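\documentclass[11pt]{article}

\usepackage[margin=30mm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{The exact value of Schur-like numbers for equations of linear length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
There is an absolute constant $C$ such that, for $m\ge Cr$, every $r$-coloring of $\{1,\dots,2^r\}$ has a monochromatic solution to $x_1+\dots+x_{m+1}=y_1+\dots+y_m$. The bound $2^r$ is optimal. For smaller $m$ we improve the main theorem of Hegde, Lott, Petridis and Ponagandla by a factor that is exponentially small in $m$.
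\end{abstract}

\section{Introduction}

Schur \cite{Schur} proved that when a long enough interval $[N]=\{1,\dots,N\}$ is split into $r$ color classes, one class contains a solution to $x+y=z$. How long the interval must be is not known even roughly: the best lower bounds are exponential in $r$, and the best upper bounds have order $r!$.

More can be said about longer equations. The \emph{Schur-like number} $S_m(r)$ is the smallest $N$ for which no $r$-coloring of $[N]$ avoids monochromatic solutions to
\begin{equation}\label{eq:main}
x_1+\dots+x_{m+1}=y_1+\dots+y_m,
\end{equation}
repeated values being permitted. Adding the same term to both sides shows that $S_{m+1}(r)\le S_m(r)$. Coloring $[2^r-1]$ by $2$-adic valuation shows that $S_m(r)\ge 2^r$ for every $m$ \cite{MMPZ}.

The first upper bounds for $m=2$ that go beyond Schur's are due to Cwalina and Schoen \cite{CS} and to Ko\'sciuszko \cite{Kos}. Miyazaki, Mulrenin, Pohoata and Zheng \cite{MMPZ} obtained $S_m(r)\le(2m+1)^r(r!)^{1/m}+1$ from a weighting argument that Axenovich et al.\ \cite{ACJMR} devised for Ramsey numbers of odd cycles. Hegde, Lott, Petridis and Ponagandla \cite{HLPP} refined this to
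\begin{equation}\label{eq:HLPP}
S_m(r)\le\prod_{k=1}^r(1+2k^{1/m}).
\end{equation}
The right side is at least $3^r$, however large $m$ is.

The lower bound was known to be attained only for exponentially long equations. Using a theorem of Crittenden and Vanden Eynden on coverings by progressions \cite{CVE}, it is shown in \cite[Theorem 1.3 and Section 5]{MMPZ} that
\begin{equation}\label{eq:MMPZ}
S_m(r)=2^r\qquad\text{for } m\ge 2^r-1.
\end{equation}
Our main result is that linear length suffices.

\begin{theorem}\label{thm:exact}
There is an absolute constant $C$ such that $S_m(r)=2^r$ for all positive integers $r$ and $m$ with $m\ge Cr$.
\end{theorem}

Below this threshold we prove a weaker improvement of \eqref{eq:HLPP}.

\begin{theorem}\label{thm:general}
Let $r,m,s$ be positive integers with $s\le\min(r,m/25)$. Then
\[
S_m(r)\le 5ms^2\Big(\frac52\Big)^{s}\prod_{k=s+1}^r(1+2k^{1/m}).
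\]
\end{theorem}

Apply Theorem~\ref{thm:general} with the largest possible $s$ when $25\le m<Cr$, Theorem~\ref{thm:exact} when $m\ge Cr$, and \eqref{eq:HLPP} when $m<25$. This gives an absolute $c>0$ such that, for all $r$ and $m$,
\[
S_m(r)\ll e^{-c\min(m,r)}\prod_{k=1}^r(1+2k^{1/m}).
\]
In particular, for each $\varepsilon>0$ there is $\eta>0$ such that $S_m(r)\le(3-\eta)^r$ whenever $m\ge\varepsilon r$ and $r$ is large. A closing remark in \cite{HLPP} announces a different refinement of \eqref{eq:HLPP}, which saves a factor of order $e^{-\Theta(r/m)}$. Our saving is the greater one once $m$ exceeds a large multiple of $\sqrt r$.

As reported in \cite{HLPP}, Sanders has shown that in the model problem for $(\Z/2\Z)^n$ the trivial lower bound is exact already for $m\ge C\log r$. It is natural to ask whether Theorem~\ref{thm:exact} holds in that range too. We have not been able to decide this. For $m=o(r)$ our results change neither the exponential base in \eqref{eq:HLPP} nor the exponent of $r!$.

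We finish with an outline of the proof of Theorem~\ref{thm:exact}. The arguments in \cite{HLPP,MMPZ} discard one color at a time, and discarding a color such as $1\bmod 3$ costs a factor of $3$. We discard colors in groups: if at least $\log_2q$ colors contain no multiple of $q$, we pass to the multiples of $q$ and use induction. If there is no such $q$, then few colors can lie in residue classes to any one prime, and those colors can be sieved out. The other colors have small sumsets. On the other hand, a relatively dense subset of a sifted set has a large sumset. Comparing these two facts shows that the other colors cannot cover what survives the sieve. Theorem~\ref{thm:general} is proved separately, by stopping the argument of \cite{HLPP} when $s$ colors remain at a vertex and finishing with linear algebra.

\section[Proof of Theorem 1]{Proof of Theorem~\ref{thm:exact}}

We write $jA$ for the $j$-fold sumset of $A$. A set $A$ of positive integers is \emph{free} if it contains no solution to \eqref{eq:main}. Equivalently, $A$ is disjoint from $jA-jA$ for every $j\le m$. We say that $A$ \emph{misses} $q$ if it contains no multiple of $q$. The letter $p$ always denotes a prime, and implied constants are absolute.

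We need two lemmas. The first follows from a weak form of known results on progressions in iterated sumsets (see Lev \cite{Lev}), and we include a direct proof.

\begin{lemma}\label{lem:miss}
Let $A\subseteq[N]$ be free, let $B\subseteq A$ have at least two elements, and put $d=\gcd(B-B)$. Then $d\,|B+B|\le4N$. If $d\,|B+B|\ge 52N/m$, then $A$ misses $d$.
\end{lemma}

\begin{proof}
Let $n=|B+B|$. Write $B+B=2\min B+d\cdot D$, where $\{0,\ell\}\subseteq D\subseteq\{0,\dots,\ell\}$ and $\gcd D=1$. We have $n/2\le n-1\le\ell\le2N/d$, which gives the first claim.

The image $T$ of $D-D$ in $\Z/\ell\Z$ is a symmetric generating set that contains $0$ and has at least $n-1$ elements. Let $g_0,\dots,g_h$ be a longest geodesic in its Cayley graph. The sets $g_0+T,\ g_3+T,\ g_6+T,\dots$ are disjoint, so
\[
h\le\frac{3\ell}{n-1}\le\frac{12N}{dn}.
\]
Let $1\le t\le N/d$. By the choice of $h$ we can write $t=t'+u\ell$ with $t'\in hD-hD$ and $u\in\Z$. Since $|t'|\le h\ell$, we have $|u|\le h+N/(d\ell)$. As $\pm\ell\in D-D$, it follows that $t\in jD-jD$ with
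\[
j=h+|u|\le 2h+\frac{2N}{dn}\le\frac{26N}{dn}.
\]
Hence $dt\in 2jA-2jA$. If $dn\ge52N/m$, then $2j\le m$, and so $dt\notin A$.
\end{proof}

The second lemma concerns sumsets of subsets of a sifted set. Results of this kind go back to Ramar\'e and Ruzsa \cite{RR}; see also \cite{CH}. We need a bound that is linear in the relative density, even when that density is as small as $1/(2r)$. We get it from a grid norm, in the sense of Kelley, Lovett and Meka \cite{KLM}. For the rest of this section put
\[
k=\lceil\log r\rceil,\qquad y=k^4.
\]

\begin{lemma}\label{lem:sieve}
There is an absolute constant $c_1\in(0,1)$ for which the following holds when $r$ is large. Let $L\ge2^{3r/4}$ be an integer. For each $p>y$ let $\Omega_p\subseteq\Z/p\Z$ have size $\omega(p)\le p^{1/4}$, and suppose that $\sum_p\omega(p)\le r$. Let $R$ be the set of $n\in[L]$ with $n\bmod p\notin\Omega_p$ for all $p>y$. Then $R$ is nonempty, and every $B\subseteq R$ with $|B|\ge|R|/(2r)$ satisfies
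\[
|B+B|\ge c_1\frac{|B|}{|R|}\,L.
\]
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of primes in $(y,r/4]$, and let $P$ be their product, so that $P\le4^{r/4}=2^{r/2}$. The set $R_0$ of integers that avoid $\Omega_p$ for all $p\in\mathcal P$ has period $P$ and density
\[
\rho=\prod_{p\in\mathcal P}\Big(1-\frac{\omega(p)}p\Big).
\]

We first show that $|R|\gg\rho L$. A residue class modulo $P$ meets $[L]$ in a progression of length $L'\ge\lfloor L/P\rfloor\ge\lfloor2^{r/4}\rfloor$. Let $e_j$ be the $j$th elementary symmetric function of the numbers $\omega(p)/p$ with $p>r/4$; these numbers have sum at most $4$. By Bonferroni's inequalities, the number of terms of the progression that avoid $\Omega_p$ for all $p>r/4$ is at least
\[
L'\sum_{j=0}^{21}(-1)^je_j-O(r^{21})
\ge L'\bigg(\prod_{p>r/4}\Big(1-\frac{\omega(p)}p\Big)-\frac{4^{22}}{22!}\bigg)-O(r^{21}).
\]
For large $r$ the product is at least $e^{-5}$, while $4^{22}/22!<10^{-7}$. The count is therefore $\gg L/P$. Summing over the $\rho P$ classes that make up $R_0$ gives $|R|\gg\rho L$.

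Let $M$ be a multiple of $P$ in $[L,2L]$. Choose $u$ uniformly from $[2M]$ and, independently, $v$ uniformly from $R_0\cap[M]$. Put
\[
\sigma=\Pr(u\in B+B),\qquad \beta=\Pr(v\in B)=\frac{|B|}{\rho M}\gg\frac{|B|}{|R|}\ge\frac1{2r}.
\]
It suffices to prove that $\sigma\gg\beta$. Let $F(u,v)=\one_{R_0}(u-v)$. Counting the pairs $(u,v)=(b+b',b)$ with $b,b'\in B$ gives
\begin{equation}\label{eq:lower}
I:=\E\,\one_{B+B}(u)\one_B(v)F(u,v)\ge\frac{|B|^2}{2\rho M^2}=\frac{\rho\beta^2}2.
\end{equation}
Take independent copies $u_1,\dots,u_k$ of $u$ and $v_1,\dots,v_k$ of $v$, and set $\Theta=\E\prod_{i,j}F(u_i,v_j)$. Two applications of H\"older's inequality give
\begin{equation}\label{eq:holder}
I^k\le\sigma^{k-1}\,\E_{v_1,\dots,v_k}\Big[\prod_j\one_B(v_j)\cdot\E_u\prod_jF(u,v_j)\Big]\le\sigma^{k-1}\beta^{k-1}\Theta^{1/k}.
\end{equation}

By the Chinese remainder theorem $\Theta=\prod_{p\in\mathcal P}\Theta_p$, where $\Theta_p$ is the probability that none of the $k^2$ events $u_i-v_j\bmod p\in\Omega_p$ occurs. Modulo $p$, the $u_i$ are uniform and the $v_j$ are uniform on the complement of $\Omega_p$. Each event thus has probability $\omega(p)/p$. Two events with different $i$ are independent. Two events with the same $i$ and different $j$ occur together with probability at most
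\[
\frac{\omega(p)}{p}\cdot\frac{\omega(p)}{p-\omega(p)}\le\frac{2\omega(p)^2}{p^2}.
\]
Bonferroni's inequality now gives
\[
\Theta_p\le1-\frac{k^2\omega(p)}p+\frac{k^4\omega(p)^2}{p^2}\le\exp\Big(-\frac{k^2\omega(p)}p+\frac{k^4}{p^{3/2}}\Big).
\]
Since $\sum_{p>y}p^{-3/2}\le2/k^2$, and since $1-x\ge e^{-x-x^2}$ for $0\le x\le1/2$, we obtain
\[
\Theta^{1/k^2}\ll\exp\Big(-\sum_{p\in\mathcal P}\frac{\omega(p)}p\Big)\ll\rho.
\]
Together with \eqref{eq:lower} and \eqref{eq:holder}, this yields $\sigma^{1-1/k}\gg\beta^{1+1/k}$. Hence $\sigma\gg\beta\cdot\beta^{2/(k-1)}$. The last factor is $\gg1$, because $\beta\gg1/r$ and $k\ge\log r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Only the upper bound needs proof, and we use induction on $r$. Every requirement below that $r$ be large is independent of $C$. Let $r_0$ be an absolute constant beyond which they all hold, and take $C=\max(2^{r_0},208/c_1)$. The cases $r\le r_0$ follow from \eqref{eq:MMPZ}.

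Let $r>r_0$, $m\ge Cr$ and $N=2^r$. Suppose that $\phi$ is an $r$-coloring of $[N]$ in which every color class is free. We identify each color with its class.

\medskip
\noindent\textbf{Step 1: few colors miss any given integer.} We claim that
\begin{equation}\label{eq:hall}
\text{for every $q\ge2$, fewer than $\log_2q$ colors miss $q$.}
\end{equation}
This is trivial if $q>N$. Suppose that $q\le N$ and that exactly $s\ge\log_2q$ colors miss $q$. Then $1\le s<r$ and $q2^{r-s}\le N$. So $n\mapsto\phi(qn)$ colors $[2^{r-s}]$ with at most $r-s$ free colors, contrary to the inductive hypothesis.

Call a color \emph{confined} if it lies in a single residue class, zero or not, modulo some prime. A color $A$ that is not confined has $|A|\ge2$ and $\gcd(A-A)=1$. It does not miss $1$, so Lemma~\ref{lem:miss} gives
\begin{equation}\label{eq:small}
|A+A|<52N/m\qquad\text{if $A$ is not confined.}
\end{equation}

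\medskip
\noindent\textbf{Step 2: the sieve.} For each confined color choose one class to a prime modulus that contains it. Let $\Omega_p$ be the set of chosen classes modulo $p$. A color in a nonzero class modulo $p$ misses $p$, so \eqref{eq:hall} gives
\[
|\Omega_p|<1+\log_2p\le p.
\]
Put $W=\prod_{p\le y}p\le4^y$, and let $\mathcal B$ be the set of $b\in[W]$ that avoid $\Omega_p$ for all $p\le y$. By Mertens' estimates,
\begin{equation}\label{eq:B}
\frac{|\mathcal B|}W=\prod_{p\le y}\Big(1-\frac{|\Omega_p|}p\Big)\ge\exp\Big(-\frac{\log y}{\log2}-O(\log\log y)\Big)\ge y^{-2}.
\end{equation}
Let $L=\lfloor N/W\rfloor$, which is at least $2^{3r/4}$ and at least $N/(2W)$. For $b\in\mathcal B$ put
\[
P_b=\{b,\,b+W,\,\dots,\,b+(L-1)W\}\subseteq[N].
\]

We remove some further classes, which depend on $b$. Put $K=y^3$ and $Q_0=W\cdot(K^2)!$, so that $\log_2Q_0\le K^3$. Call a color $A$ \emph{$b$-confined} if it is not confined and there is a prime $p>r/K$ such that $A$ misses $Q_0p$ and $A\cap P_b$ lies in a single class modulo $p$. For each $b$-confined color choose one such prime and class, and add the class to $\Omega_p$. Denote the enlarged sets by $\Omega_p^b$.

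By \eqref{eq:hall}, a prime $p>r/K$ receives at most $K^3+\log_2p$ new classes, and the other primes receive none. Since $K$ is bounded by a fixed power of $\log r$, we have $|\Omega_p^b|\le p^{1/4}$ for every $p>y$. Each color contributes at most one class, so $\sum_p|\Omega^b_p|\le r$.

Let $R_b$ be the set of elements of $P_b$ that avoid $\Omega_p^b$ for all $p>y$. It meets no confined color and no $b$-confined color. Since $W$ is coprime to every $p>y$, Lemma~\ref{lem:sieve} applies to $R_b$ after an affine change of variable. In particular $R_b\ne\varnothing$.

Put $\delta_b(A)=|A\cap R_b|/|R_b|$, and call $A$ \emph{heavy at $b$} if $\delta_b(A)\ge1/(2r)$. Then
\begin{equation}\label{eq:half}
\sum_{A\text{ heavy at }b}\delta_b(A)\ge\frac12.
\end{equation}
For every $A$ that is heavy at $b$, Lemma~\ref{lem:sieve} gives
\begin{equation}\label{eq:heavy}
|(A\cap P_b)+(A\cap P_b)|\ge\frac{c_1\delta_b(A)N}{2W}\ge\frac{c_1N}{4Wr}.
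\end{equation}

\medskip
\noindent\textbf{Step 3: few colors are ever heavy.} Let $A$ be heavy at $b$, and put $B=A\cap P_b$. By \eqref{eq:heavy} we have $|B|\ge2$. Write $\gcd(B-B)=Wd$. As $m\ge208r/c_1$, Lemma~\ref{lem:miss} and \eqref{eq:heavy} show that
\[
d\le16r/c_1\qquad\text{and}\qquad A\text{ misses }Wd.
\]
Suppose that $d$ has a prime factor $p>r/K$. Then $d/p\le16K/c_1\le K^2$, so $Wd$ divides $Q_0p$ and $A$ misses $Q_0p$. Moreover $B$ lies in one class modulo $p$. Thus $A$ is confined or $b$-confined, which is impossible because it meets $R_b$.

So all prime factors of $d$ are at most $r/K$. As $d\le r^2$, it follows that $A$ misses
\[
Q_1=W\prod_{p\le r/K}p^{\lfloor\log_p(r^2)\rfloor},
\]
a number that depends on neither $A$ nor $b$. Let $\mathcal E$ be the set of colors that are heavy at some $b\in\mathcal B$. By \eqref{eq:hall},
\[
|\mathcal E|<\log_2Q_1\le2y+\frac{2r\log_2r}K\le\frac{4rk}K.
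\]

\medskip
\noindent\textbf{Step 4: the contradiction.} Sum \eqref{eq:half} over $b\in\mathcal B$. By \eqref{eq:B}, some $A\in\mathcal E$ satisfies
\[
\sum_{b\,:\,A\text{ heavy at }b}\delta_b(A)\ge\frac{|\mathcal B|}{2|\mathcal E|}\ge\frac{WK}{8rky^2}=\frac{Wk^3}{8r}.
\]
The sumset in \eqref{eq:heavy} lies in the class $2b$ modulo $W$, and each class arises from at most two values of $b\in[W]$. Therefore
\[
|A+A|\ge\frac12\cdot\frac{c_1N}{2W}\cdot\frac{Wk^3}{8r}=\frac{c_1k^3}{32}\cdot\frac Nr>\frac{52N}m.
\]
But $A$ meets some $R_b$, so it is not confined. This contradicts \eqref{eq:small}.
\end{proof}

\section[Proof of Theorem 2]{Proof of Theorem~\ref{thm:general}}

Fix $s\le\min(r,m/25)$ and a partition of $[N]$ into free sets $A_1,\dots,A_r$. Let $G$ be the complete graph on $[N+1]$ in which $xy$ has color $c$ if $|x-y|\in A_c$. If $H$ is an induced subgraph of $G$ and $x$ is a vertex of $H$, let $d_H(x)$ be the number of colors on the edges of $H$ at $x$. Write $\lambda_k=1+2k^{1/m}$. We use \cite[Proposition 4]{HLPP}, which states that every such $H$ satisfies
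\begin{equation}\label{eq:prop4}
\sum_{x\in V(H)}\prod_{k=1}^{d_H(x)}\lambda_k^{-1}\le1.
\end{equation}

The next lemma improves on \eqref{eq:prop4} when all the $d_H(x)$ are small. Its proof first deletes vertices by growing balls, as Gir\~ao and Hunter \cite{GH} do for odd cycles. It then applies the rank argument behind Alon's skew set-pair theorem \cite{Alon} and Blokhuis's proof that the cyclic triangle has Sperner capacity $2$ \cite{Blokhuis}.

\begin{lemma}\label{lem:local}
If $d_H(x)\le s$ for every vertex $x$ of $H$, then $|V(H)|\le(5/2)^s$.
\end{lemma}

\begin{proof}
Let $n=|V(H)|$. Since $\lambda_k\le4$ for $k\le s$, inequality \eqref{eq:prop4} gives $n\le4^s$. Let $T(x)$ be the set of colors at $x$ in $H$. We process the colors one at a time, deleting vertices as we go. At each moment, a surviving vertex $x$ has weight $(4/5)^j$, where $j$ is the number of unprocessed colors in $T(x)$.

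To process $c$, let $V_c$ be the set of surviving $x$ with $c\in T(x)$. Form a bipartite graph with two copies $x^+,x^-$ of each $x\in V_c$, both carrying the weight of $x$. Join $x^+$ to $y^-$ when $y-x\in A_c$. A path of length $2j+1$ from $x^+$ to $x^-$ equates a sum of $j+1$ elements of $A_c$ with a sum of $j$ of them. Hence $x^+$ and $x^-$ are at distance greater than $2m$.

Pick any vertex of the bipartite graph, and let $B_i$ be the ball of radius $i$ around it. For some $i\le m$, the weight of $B_{i+1}$ is at most $1.1$ times that of $B_i$. Otherwise the weight of $B_{m+1}$ would exceed $1.1^m(4/5)^s\ge8^s\ge2n$, since $1.1^{25}>10$. Declare $B_i$ a \emph{cluster}, discard $B_{i+1}\setminus B_i$, and repeat in the graph with $B_{i+1}$ removed, until nothing is left. No edge joins two different clusters, and no cluster contains both $x^+$ and $x^-$.

Now delete each $x$ that has a discarded copy. The discarded copies carry at most a tenth of the weight of the bipartite graph, so we delete at most a fifth of the weight of $V_c$. The weights of the rest of $V_c$ are multiplied by $5/4$. The total weight therefore never decreases, and the final set $V'$ of survivors has size at least $(4/5)^sn$. It remains to show that $|V'|\le2^s$.

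Label the clusters by distinct real numbers. For $x\in V'$ and $c\in T(x)$, let $g_c(x)$ and $f_c(x)$ be the labels of the color-$c$ clusters containing $x^+$ and $x^-$ respectively. Then $g_c(x)\ne f_c(x)$, and $g_c(x)=f_c(y)$ whenever $x,y\in V'$ and $y-x\in A_c$.

Consider the pairs $\alpha=(x,\epsilon)$ with $x\in V'$ and $\epsilon\in\{0,1\}^{[r]\setminus T(x)}$. There are at least $2^{r-s}|V'|$ of them. Order them by $x$, breaking ties arbitrarily, and set
\[
(g_c(\alpha),f_c(\alpha))=
\begin{cases}
(g_c(x),f_c(x))&\text{if }c\in T(x),\\
(1-\epsilon_c,\epsilon_c)&\text{otherwise.}
\end{cases}
\]
If $\alpha=(x,\epsilon)$ precedes $\alpha'=(x',\epsilon')$, then $g_c(\alpha)=f_c(\alpha')$ for some $c$. Indeed, take the color of $x'-x$ if $x<x'$, and a coordinate with $\epsilon_c\neq\epsilon'_c$ if $x=x'$. So the matrix with entries $\prod_{c=1}^r(g_c(\alpha)-f_c(\alpha'))$ is triangular with nonzero diagonal. Expanding the product writes it as a sum of $2^r$ matrices of rank at most one. Hence $2^{r-s}|V'|\le2^r$.
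\end{proof}

We now follow the induction of \cite{HLPP}, with weights that stop changing once a vertex sees at most $s$ colors. Put
\[
w_H(x)=\prod_{s<k\le d_H(x)}\lambda_k^{-1},
\]
and let $w_H(U)$ be the total weight of a set $U$ of vertices.

\begin{proposition}\label{prop:weight}
Every induced subgraph $H$ of $G$ satisfies $w_H(V(H))\le5ms^2(5/2)^s$.
\end{proposition}

\begin{proof}
Let $H$ be a counterexample with the fewest vertices, and write $V=V(H)$, $w=w_H$ and $\Sigma=w(V)$. Choose $v$ so that $d=d_H(v)$ is minimal. As $\Sigma>1$, we have $d\ge1$. Some color $c$ joins $v$ to a set of weight at least $(\Sigma-w(v))/d$. For $Z\subseteq V$, let $\Gamma(Z)$ be the set of color-$c$ neighbors of $Z$ in $H$.

Let $Z_0=\{v\}$, and let $Z_{i+1}$ be the heavier of $V\cap(Z_i+A_c)$ and $V\cap(Z_i-A_c)$. Then $w(Z_{i+1})\ge w(\Gamma(Z_i))/2$. For $1\le i\le m$, every vertex of $Z_i$ is incident to color $c$. Also $Z_i$ spans no edge of color $c$, because $Z_i-Z_i\subseteq iA_c-iA_c$.

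We claim that one of the sets $Z=Z_i$ with $1\le i\le m$ satisfies
\begin{equation}\label{eq:Z}
w(Z)\ge\frac{\Sigma-1}{2d}\qquad\text{and}\qquad w(\Gamma(Z))\le2d^{1/m}w(Z).
\end{equation}
Take the first $i$ with $1\le i<m$ for which the second inequality holds, or $i=m$ if there is none. Then $w(Z_i)\ge d^{(i-1)/m}(\Sigma-w(v))/(2d)$, which gives the first inequality.

It remains to check the second inequality when $i=m$. In that case $w(Z)\ge(\Sigma-w(v))/(2d^{1/m})$. This is at least $w(v)$: if $d>s$ then $w(v)\le1/\lambda_d$ and $\Sigma\ge2$, while if $d\le s$ then $w(v)=1$ and $\Sigma\ge2s+1$. Hence
\[
w(\Gamma(Z))\le\Sigma-w(Z)\le\Sigma-w(v)\le2d^{1/m}w(Z),
\]
and \eqref{eq:Z} is proved.

Delete the nonempty set $\Gamma(Z)$. No remaining weight decreases, and every vertex of $Z$ survives and loses the color $c$. If $d>s$, all the weights in $Z$ are multiplied by at least $\lambda_d$, a gain of at least $2d^{1/m}w(Z)$.

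Suppose instead that $d\le s$. By Lemma~\ref{lem:local}, at most $(5/2)^s$ vertices $x$ have $d_H(x)\le s$. Each has weight $1$, so by \eqref{eq:Z} their total weight is at most $w(Z)/(m(s+1))$. The other weights in $Z$ are multiplied by at least $\lambda_{s+1}$. By Bernoulli's inequality, the gain is at least
\[
2(s+1)^{1/m}\Big(1-\frac1{m(s+1)}\Big)w(Z)\ge2s^{1/m}w(Z)\ge2d^{1/m}w(Z).
\]
In both cases the gain makes up for the deleted weight. We have found a smaller counterexample, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $N=S_m(r)-1$. Each of the $N+1$ vertices of $G$ has weight at least $\prod_{s<k\le r}\lambda_k^{-1}$, so the bound follows from Proposition~\ref{prop:weight}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:exact} needs some lower bound on $m$ beyond $m\ge2$. The set $\{\pm1,\pm3\}$ has no five elements, repetitions allowed, with sum $0$ modulo $17$. Its dilates by $1,9,13,15$ partition the nonzero residues, and so $S_2(4)\ge17$.

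Our proof needs $m\ge Cr$ in Step~3, where a color of relative density $1/(2r)$ is shown to miss a certain integer. Write $\|\cdot\|$ for the distance to the nearest integer. For irrational $\theta$, the set of positive integers $x$ with $\|\theta x-\frac12\|<\frac1{4m+2}$ is free, has density $1/(2m+1)$, and misses no integer. Thus Step~3 fails when $m=o(r)$, and going further seems to require an induction over Bohr sets.
\end{remark}

\end{document}
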